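\documentclass[a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Many-body phase diagram of dilute dirty bosons in a three-dimensional harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a dilute Bose gas in a three-dimensional harmonic trap with
delta-correlated Gaussian disorder and derive its finite-temperature phase
diagram from the many-body Gibbs state, without a Hartree-Fock or replica
approximation. Let $N$ be the particle number, $\tilde d$ the ratio of the
coherence length to the Larkin length, and $t$ the temperature in units of the
ideal-gas critical temperature. We work in a dilute limit in which the cloud
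size grows like a small power of $N$. For $t<1$ we prove that a fraction $1-t^3$
of the atoms occupies highly populated modes. These atoms form one condensate
below the line $\tilde d^{\,5}=(1-t^3)(\ln N)^{3+o(1)}$ and incoherent
minicondensates above it. For $t>1$ the gas is normal. Thus the critical
disorder strength diverges, whereas mean-field theories put it at a number of
order one, and a Bose glass separates the superfluid from the normal phase at
every fixed disorder strength. Furthermore, we determine asymptotically exact
radii of the superfluid core and of the surrounding Bose-glass region.
\end{abstract}
\maketitle

\section{Introduction}

Disorder tends to localize bosons, while their repulsion spreads them out and
favors phase coherence. The insulator that results when disorder prevails is the
Bose glass \cite{Fisher}. This competition has been observed with helium in
porous glass \cite{Crooker} and with cold atoms in laser speckle fields
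\cite{Lye}.

For the homogeneous gas, weak disorder is described by the Bogoliubov theory of
Huang and Meng \cite{HM}. Its recent finite-temperature extension does not reach
the transition \cite{Mueller}. A Hartree-Fock replica theory \cite{GP} and a
random phase approximation \cite{Navez} predict that the condensate disappears
when the coherence length $\xi$ becomes comparable to the Larkin length $\cL$.
Falco, Nattermann, and Pokrovsky \cite{FNP} arrive at the same scale from the
insulating side. They describe minicondensates in rare deep wells and locate the
transition where the tunneling factor between the wells is of order one. Smooth
disorder has been treated by Monte Carlo simulation \cite{Pilati} and in the
local density approximation \cite{Bourdel}.

For a harmonic trap, the size of the fragmented ground state was estimated in
Refs.~\cite{NP,FNP}. Khellil and Pelster \cite{KP} used the Hartree-Fock theory
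to find superfluid, Bose-glass, and thermal regions, with a transition at
$\xi/\cL\simeq0.2$ to $0.5$, depending on temperature and approximation.
Rigorous many-body results cover different situations. Ground-state condensation
in a random potential has been proved in the Gross-Pitaevskii (GP) limit
\cite{SYZ}. A change from ordinary to fragmented condensation with increasing
interaction was recently established for the ground state among hard obstacles
\cite{BKPS}. At finite temperature, condensation is known for the clean trap
\cite{DSY} and has been announced for the clean homogeneous hard-sphere gas
\cite{OAI}. We know of no published derivation of the three phases of
Ref.~\cite{KP} from a many-body Hamiltonian.

Here we give such a derivation in the dilute limit. The picture of wells is that
of Ref.~\cite{FNP}, and, as in the theory of hopping conduction \cite{AHL},
exponentially small links lead to a percolation problem. Heuristically, however,
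each well holds so many atoms that a tunneling factor as small as a power of
$1/N$ still locks the phases against thermal fluctuations. This moves the
transition by a power of $\ln N$. Section II defines the model and states the
results. Section III contains the zero-temperature estimates on the disorder, the
GP density, and the many-body energy. In Section IV we treat the thermal,
Bose-glass, and superfluid regions at finite temperature, determine their radii,
and compare with Ref.~\cite{KP}.

\section{Dirty Boson Model in 3D}

Bosons of mass $M$ are described by
\begin{equation}
H=\sum_i h_i+W,\qquad h=-\frac{\hbar^2}{2M}\Delta+U+V,\qquad
W=\sum_{i<j}v(x_i-x_j),
\end{equation}
with $V=M\Omega^2x^2/2$. The interaction is $v(x)=\hbar^2v_1(x/a)/(2Ma^2)$. Here
$v_1\ge0$ is bounded, radial, compactly supported, bounded away from zero near
the origin, and normalized so that $v$ has scattering length $a$. We set
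$g=4\pi\hbar^2a/M$.

The disorder is $U=U_0*\delta_\sigma+c_\sigma$, where $U_0$ is centered Gaussian
noise with $\overline{U_0(x)U_0(x')}=D\delta(x-x')$ and $\delta_\sigma$ is a smooth
even mollifier of radius $\sigma$. The constant $c_\sigma$ only shifts the
chemical potential. Our bounds are uniform in $0<\sigma\le\sigma_0$, with
$\sigma_0$ a fixed multiple of $\cL=2\pi\hbar^4/(M^2D)$. So they include the
delta-correlated limit $\sigma\to0$, taken arbitrarily fast.

We use the grand-canonical Gibbs state, with $\mu$ fixed in each realization by
$\langle\cN\rangle=N$. As in Ref.~\cite{KP}, $l=\sqrt{\hbar/M\Omega}$,
$\bar\mu=\frac12\hbar\Omega(15Na/l)^{2/5}$, and $\xi=\hbar/\sqrt{2M\bar\mu}$. Put
\begin{equation}
\tilde d=\frac{\xi}{\cL},\qquad t=\frac{T}{T_c^0},\qquad
k_BT_c^0=\hbar\Omega\Big(\frac N{\zeta(3)}\Big)^{1/3},\qquad
L=\ln N,\qquad y=\frac{\tilde d^{\,5}}{1-t^3}.
\end{equation}
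For fixed $\omega>0$ and $k>1$ we take the limit
\begin{equation}
\frac a{\cL}\to0,\qquad \frac{l^2}{\cL^2}=\Big(\frac{\cL}a\Big)^{\omega},\qquad
\frac1k\le\tilde d\le L^k,\qquad \frac1k\le t\le k,\qquad |1-t|\ge L^{-k}.
\label{limit}
\end{equation}
Then $N\to\infty$, the gas parameter vanishes, and the cloud is much larger than
$\xi$ and $\cL$.

Let $\gamma$ be the one-body density matrix and $\rho(x)=\gamma(x,x)$. The
condensate number $N_0$ is the largest eigenvalue of $\gamma$ \cite{PO}. The
number $Q$ of atoms in minicondensates is the sum of all other eigenvalues above
$N^{2/3}$. Following Ref.~\cite{KP}, we call the phase with a global condensate
superfluid.

\begin{theorem}
There is $\omega_0>0$ such that, for fixed $\omega<\omega_0$ and $0<\delta<1$,
the following holds in the limit \eqref{limit} with probability tending to one.
For $t<1$ we have $N_0+Q=(1+o(1))(1-t^3)N$, and:
\begin{enumerate}
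\item[(i)] Superfluid: if $t<1$ and $y\le L^{3-\delta}$, then $Q/N_0\to0$.
\item[(ii)] Bose glass: if $t<1$ and $y\ge L^{3+\delta}$, then $N_0/Q\le N^{-\omega}$.
\item[(iii)] Normal gas: if $t>1$, then $N_0\le N^{1/3}$ and $Q=0$.
\end{enumerate}
\end{theorem}

To describe the regions of the cloud, let $\phi_*$ be the positive radial decaying
solution of $-\Delta\phi_*+\phi_*=\phi_*^3$. Then $c_*=\frac12\int\phi_*^4$ is
the known constant of the Lifshitz tail, about $37.8$. Define
\begin{equation}
R_1=\frac{8\pi l^2}{c_*\cL}\sqrt{9\ln^2L-\ln^2y},\qquad
R_2=\frac{48\pi l^2}{c_*\cL}\ln\frac l{\cL}.
\label{radii}
\end{equation}
Divide space into cubic cells with centers $z$ and with a side that is a suitable
fixed multiple of $\cL$. Let $\gamma_{zz'}$ be the matrix element of $\gamma$
between their normalized indicator functions.

\begin{theorem}
In case (i), let $\sigma\le\cL/L^2$ and fix $\epsilon>0$. With probability tending
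to one:
\begin{enumerate}
\item[(a)] There is a set of cells, filling all but a fraction $o(1)$ of the ball
$|x|\le(1-\epsilon)R_1$, any two of which satisfy
$\gamma_{zz'}=(1+o(1))\sqrt{\gamma_{zz}\gamma_{z'z'}}\ge N^{2/3}$.
\item[(b)] If $|z|\ge(1+\epsilon)R_1$ and $|z-z'|\ge L^3\cL$, then $\gamma_{zz'}$
is smaller than any power of $1/N$.
\item[(c)] Some cell with $|z|\ge(1-\epsilon)R_2$ supports a mode with occupation
above $N^{2/3}$. No mode supported in $|x|\ge(1+\epsilon)R_2$ has occupation above
$N^{1/3}$.
\end{enumerate}
\end{theorem}

In the proofs $\hbar^2/2M=k_B=1$, and the unit of length is the side of a cell,
so $D=8\pi/\cL$ is a constant. With $R=l^2\asymp a^{-\omega}$ and $\beta=1/T$ we have
\begin{equation}
V=\frac{x^2}{R^2},\quad g=8\pi a,\quad \nu:=\frac{gN}{R^3}\asymp\tilde d^{-5},
\quad T\asymp\Big(\frac\nu a\Big)^{1/3},\quad \zeta(3)\Big(\frac{RT}2\Big)^3=t^3N.
\end{equation}
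Constants $C,c$ may depend on $k,\delta,\omega$. The exponent $\theta>0$ is
independent of them and is decreased finitely many times. We choose $\omega_0$
last, so that $a^\theta$ absorbs the fixed powers of $R$ that occur.
The symbol $O(a^\infty)$ means smaller than any power of $a$, and ``w.h.p.''
means with probability tending to one.

\section{3D Dirty Bosons: Zero-Temperature Estimates}

\subsection{Homogeneous disorder}

We use one result from the renormalization theory of white-noise potentials
\cite{GUZ,MvZ}. For suitable $c_\sigma$, one has on a fixed cube
\begin{equation}
U=\Delta A+|\nabla A|^2+e^{-2A}(\nabla\cdot\mathbf Z+Z_0),
\label{ren}
\end{equation}
where the H\"older norm $\|A\|_{C^{1/4}}$ and the supremum norms of $\mathbf Z$ and
$Z_0$ are bounded in probability, uniformly in $\sigma$. (The last bracket
converges in a H\"older space of order greater than $-1$, which gives this form.)

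For $w=e^Au$, the equation $(-\Delta+U)w=0$ becomes
$-\nabla\cdot(e^{2A}\nabla u-\mathbf Zu)-\mathbf Z\cdot\nabla u+Z_0u=0$, which has
bounded coefficients. On a small ball the solution with boundary value $1$ lies
in $[\frac12,\frac32]$ and is H\"older continuous in the interior \cite{Ell}.
Hence there are $\alpha,C_0>0$ such that, with probability at least $\frac12$, a
cube of small fixed side carries a solution with $\|\ln w\|_{C^\alpha}\le C_0$.
We choose the unit of length so that this side is $4$, and we take $\sigma_0=1$.

For $z\in\mathbb Z^3$ let $I_z$, $I_z'$, $I_z^*$ be the cubes of sides $1$, $2$, $4$
centered at $z$. Define
\begin{equation}
r_z=1+\inf\big\{\|U-\Delta w/w\|_{L^2(I_z^*)}:\ w\text{ smooth},\
\|\ln w\|_{C^\alpha(I_z^*)}\le C_0\big\}.
\end{equation}
This is a $1$-Lipschitz function of $U_0$ in the $L^2$ norm, and it equals $1$
with probability at least $\frac12$. Gaussian concentration \cite{Ledoux} gives
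\begin{equation}
\mathbb P(r_z>1+r)\le e^{-r^2/2D}.
\label{conc}
\end{equation}
From now on we assume $r_z^2\le C[L+\ln(1+|z|)]$ for all $z$, which holds w.h.p.

Pick $w$ such that $Y=U-\Delta w/w$ has norm at most $r_z$. For $f=wu$ supported
in $I_z^*$ and $0<\epsilon\le1$, substitution and the inequality
$\|u\|_4^2\le C\|u\|_2^{1/2}\|\nabla u\|_2^{3/2}$ give
\begin{equation}
\langle f,(-\Delta+U)f\rangle=\int w^2(|\nabla u|^2+Yu^2),\qquad
\int w^2|Y|u^2\le\epsilon\int w^2|\nabla u|^2+C\epsilon^{-3}r_z^4\|f\|^2.
\label{form}
\end{equation}
So the lowest Dirichlet eigenvalue $\lambda_z$ of $-\Delta+U$ in $I_z'$ obeys
$-Cr_z^4\le\lambda_z\le Cr_z$. The field $(r_z,\lambda_z)$ is stationary and has
finite range of dependence.

Let $p(E)=\mathbb P(\lambda_z<E)$. Adding a constant to $U_0$ on $I_z^*$ shifts
$\lambda_z$ by that constant. The Cameron-Martin formula and H\"older's inequality
therefore show that $p$ is continuous and strictly increasing, and that
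\begin{equation}
p(E+C)\le C_\epsilon\,p(E)^{1-\epsilon}\quad\text{for every }\epsilon>0.
\label{shift}
\end{equation}
Its inverse $E(q)$ satisfies $-C\ln^2L\le E(q)\le C$ for $L^{-C}\le q\le\frac12$.

Only Theorem 2 needs the sharp Lifshitz tail
\begin{equation}
\ln p(-E)=-(c_*/D+o(1))\sqrt E\qquad(E\to\infty,\ \sigma\sqrt E\to0).
\label{tail}
\end{equation}
It goes back to Ref.~\cite{HL} and was proved for $\sigma=0$ in
Ref.~\cite{HsuLabbe}; we check it for $\sigma>0$. The sharp Gagliardo-Nirenberg
inequality \cite{Weinstein} says that $-\Delta+Y\ge-(\|Y\|_2^2/2c_*)^2$.
Localizing in Eq.~\eqref{form} on the scale $1/r_z$, where $w$ is nearly
constant, costs $Cr_z^2$. Thus $\lambda_z\ge-(1+o(1))(r_z^2/2c_*)^2$ for large
$r_z$, and Eq.~\eqref{conc} gives the upper bound on $p$, for all $\sigma$.
Conversely, shift the event $r_0=1$ by $f=-(1+\epsilon)E\phi_*^2(\sqrt Ex)$.
The shifted event has probability at least $\exp(-\|f\|^2/2D-C\|f\|)$, where
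$\|f\|^2=2c_*(1+\epsilon)^2\sqrt E$. On it, a cutoff version of
$w\,\phi_*(\sqrt Ex)$ has energy below $-E$, because $Y$ contributes only
$O(E^{3/4})$. This gives the lower bound.

\subsection{Harmonic trap}

Let $e_1\le e_2\le\dots$ be the eigenvalues of $h$. Tile space with boxes of side
$s_1\simeq a^{1/20}$ that subdivide the cells, and let $e_j^D\ge e_j$ be the
eigenvalues with Dirichlet conditions on all box faces. Then
\begin{equation}
|e_j-\bar e_j|+|e_j^D-\bar e_j|\le a^\theta\bar e_j+Ca^{-1/5},\qquad
\bar e_j=(48j)^{1/3}/R.
\label{weyl}
\end{equation}
Indeed, $w$ is constant in a box up to a factor $1+O(a^\theta)$. By
Eq.~\eqref{form} with $\epsilon=a^{1/100}$, the Dirichlet levels of a box are those
of $-\Delta+V$, with $V$ frozen, up to a factor $1+O(a^\theta)$ and an additive
error $Ca^{-1/5}$. The number of levels of $-\Delta$ below $E$ lies between
$s_1^3(\sqrt E-\sqrt3\pi/s_1)_+^3/6\pi^2$ and $s_1^3E^{3/2}/6\pi^2$. Summing with
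$\int(E-V)_+^{3/2}dx/6\pi^2=R^3E^3/48$ bounds $e_j^D$. For the lower bound on
$e_j$, apply the IMS localization formula to boxes that overlap by $a^{1/10}$.
This costs $Ca^{-1/5}$, and the same count applies.

Next let $\mu\le C$. A partition of unity $\sum_z\chi_z^2=1$, with $\chi_z$
supported in $I_z'$, gives $h\ge\sum_z\chi_z^2(\lambda_z+\inf_{I_z'}V)-C_1$.
Call $z$ a \emph{well} if $\lambda_z+\inf_{I_z'}V<\mu+C_1+2$, and let
$\mathcal W$ be the union of the corresponding cubes $I_z'$. Filling the wells
yields
\begin{equation}
h+\Phi\ge\mu+2,\qquad \Phi=C\sum_{\text{wells}}r_z^4\,1_{I_z'}.
\label{fill}
\end{equation}
All wells lie in $|z|\le CRL$, and $\Phi\le CL^2$. In particular, they lie deep
inside a centered cube $\Lambda_0$ of side about $R^2$, which we take to be a
union of cells.

For fixed $\epsilon>0$ and deterministic $L^{-C}\le q\le\frac12$ we have w.h.p.
\begin{equation}
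\sum_zr_z^{14}\,1\big[\lambda_z<C+\min\{E(q),-V(z)\}\big]\le R^3qL^\epsilon.
\label{wellsum}
\end{equation}
This follows from Markov's inequality. For $|z|\le R\ln^2L$ each term has mean at
most $qL^{o(1)}$, by Eqs.~\eqref{conc} and \eqref{shift}. For larger $|z|$ the
condition forces $r_z^2\ge c|z|/R$, so these terms have total mean at most
$CR^3e^{-c\ln^2L}$.

\subsection{Gross-Pitaevskii density}

For $\mu>e_1$ the GP equation
\begin{equation}
(h+\psi^2-\mu)\psi=0
\label{gp}
\end{equation}
has a unique positive solution in $L^2$. Its norm $\int\psi^2=mR^3$ increases
continuously from $0$ to $\infty$ with $\mu$ \cite{LSY}. For $t<1$ put
$m_0=(1-t^3)\nu\asymp1/y$, and call $\mu$ \emph{admissible} if
$m_0/2\le m\le2m_0$. The estimates below hold w.h.p. for all admissible $\mu$
simultaneously.

Since $\psi>0$, we have $h+\psi^2\ge\mu$, and therefore
\begin{equation}
\mu\le\lambda_z+\sup_{I_z'}(V+\psi^2).
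\label{pos}
\end{equation}
Testing instead with $w\chi_z$ gives $\mu\le C(r_z+\int_{I_z'}\psi^2)$ for
$|z|\le R$. Averaging over these $z$ shows that $\mu\le C$, and likewise
$e_1\le C$.

The function $u=\psi/w$ solves a uniformly elliptic equation in divergence form
with potential $Y+V+\psi^2-\mu$. A potential of $L^2$ norm $\kappa$ has bounded
norm after rescaling a ball of radius $c\kappa^{-2}$ to unit size. On such balls
the local maximum principle, the Harnack inequality, and the H\"older estimate
hold with fixed constants \cite{Ell}. With
$\kappa_z=r_z+\sup_{I_z'}|V+\psi^2-\mu|$, and $\alpha$ decreased if necessary,
this gives
\begin{gather}
\sup_{I_z'}\psi^2\le Cr_z^6\int_{I_z^*}\psi^2,\qquad
\sup_{I_z'}\psi^2\le Cr_z^{10},\label{sup}\\
|\ln\psi(x)-\ln\psi(x')|\le C\big[(\kappa_z^2|x-x'|)^\alpha+\kappa_z^2|x-x'|\big]
\qquad(x,x'\in\overline{I_z}).\label{harnack}
\end{gather}
For Eq.~\eqref{sup} we dropped the positive term $V+\psi^2$. Its second bound also
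uses a cutoff $\chi$ in $I_z^*$ that equals $1$ on the concentric cube of side
$3$. Testing Eq.~\eqref{gp} with $\chi^4\psi$ gives
$\int\chi^4\psi^4\le Cr_z^4\int\chi^2\psi^2$, hence $\int\chi^2\psi^2\le Cr_z^4$.

Now test Eq.~\eqref{gp} with $e^{2\varphi}\psi$, where $|\nabla\varphi|\le1$. By
Eq.~\eqref{fill}, $\int e^{2\varphi}\psi^2\le\int\Phi e^{2\varphi}\psi^2$. The
choice $\varphi=-\dist(\cdot,X)$ yields, for every set $X$,
\begin{equation}
\int_X\psi^2\le C\sum_{\text{wells}}r_z^{14}e^{-2\dist(z,X)}.
\label{agmon}
\end{equation}
Together with Eq.~\eqref{sup}, this shows that $\psi^2\le L^C$ everywhere and that
the weight of $\psi^2$ outside $\Lambda_0$ is $O(a^\infty)$.

Finally, for fixed $\epsilon>0$,
\begin{equation}
E(L^{-\epsilon}/y)\le\mu\le E(L^{\epsilon}/y)+3,
\label{mu}
\end{equation}
where the right side is replaced by $C$ if $L^\epsilon/y>\frac12$. If the lower
bound failed, Eqs.~\eqref{agmon} and \eqref{wellsum} would give
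$m\le CL^{-\epsilon/2}/y$, which is impossible. For the upper bound put
$q=L^\epsilon/y$. By Chebyshev's inequality, w.h.p. at least $cqR^3$ sites with
$|z|\le R$ have $\lambda_z<E(q)$ and $r_z^2\le C\ln L$. One of them has
$\int_{I_z^*}\psi^2\le Cm/q\le CL^{-\epsilon}$. There $\psi^2\le1$ by
Eq.~\eqref{sup}, and Eq.~\eqref{pos} gives the claim.

\subsection{Variational bounds}

We now bound the many-body energy by the methods of Refs.~\cite{LY,LSY,LS},
keeping errors that are powers of $a$. Put $R_0=a^{-1/100}$, $b=a^{2/5}$, and
$\eta=a^{1/20}$.

We use localization in Fock space as in Ref.~\cite{DSY}. If
$\chi_1^2+\chi_2^2=1$, a state $\Gamma$ defines states $\Gamma_1,\Gamma_2$ whose
density matrices are those of $\Gamma$ multiplied by $\chi_1$ or $\chi_2$ in each
variable. Subadditivity of the entropy $\mathcal S$, the IMS formula, and $v\ge0$
give
\begin{equation}
\mathcal S(\Gamma)\le\sum_i\mathcal S(\Gamma_i),\qquad
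\sum_i\langle H-\mu\cN\rangle_{\Gamma_i}\le\langle H-\mu\cN\rangle_\Gamma
+\sup\sum_i|\nabla\chi_i|^2\,\langle\cN\rangle_\Gamma.
\label{loc}
\end{equation}
For a normalized $n$-particle function $\Psi=F\prod_i\psi(x_i)$, Eq.~\eqref{gp}
implies
\begin{equation}
\langle H-\mu\cN\rangle=\cT+\langle W\rangle-\int\psi^2\rho,\qquad
\cT=\sum_i\int|\nabla_iF|^2\prod_j\psi^2(x_j).
\label{gsr}
\end{equation}

\subsubsection{Upper bound}

There is a state $\Gamma'$ supported in $|x|\le R_0/2$ with
\begin{equation}
\langle H-\mu\cN\rangle_{\Gamma'}\le-\frac1{2g}\int\psi^4+a^\theta N.
\label{upper}
\end{equation}
Take $n=\lfloor mR^3/g\rfloor$ and $F\propto\prod_{i<j}f(x_i-x_j)$. Here $f$ is the
zero-energy scattering solution, normalized to $1$ at radius $b$ and continued by
$1$. Thus $0\le f\le1$ and $\int(|\nabla f|^2+\frac12vf^2)=4\pi a/(1-a/b)$.

Let $\rho_0=n\psi^2/\int\psi^2\le\psi^2/g$. Adding the factors $f^2$ of one
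particle reduces the normalization by at most a fraction
$\delta_0=Cb^3\sup\rho_0\le L^Ca^{1/5}$. Hence the $j$-particle density is at most
$(1-\delta_0)^{-j}\prod\rho_0\prod f^2$, where the last product runs over pairs
among these $j$ particles. In Eq.~\eqref{gsr} the two-body terms are then at most
$(1+C\delta_0+Ca/b)\,4\pi a\int\rho_0^2$, by Young's inequality. The three-body
terms are at most $Cn(\sup\rho_0\int f|\nabla f|)^2\le nL^Cb^3/a$. Also
$\|\rho-\rho_0\|_1\le C\delta_0n$, since $\rho\le\rho_0/(1-\delta_0)$ and both have
integral $n$. This proves the energy bound.

To restrict the support, apply Eq.~\eqref{loc} with a transition between
$R_0/4$ and $R_0/2$. The outer part has nonnegative energy by Eq.~\eqref{fill}
and is discarded.

\subsubsection{Lower bound}

Let $\Lambda$ be a cube made of cells, of side about $4R_0$, that contains
$|x|\le2R_0$. Let $\cT'$ be the part of $\cT$ in which $x_i$ is farther than $b$
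from all other particles. Let $P$ be constant on cells and supported in
$\Lambda_0$, with $|P|\le1$. We claim that every state supported in $\Lambda$ obeys
\begin{equation}
\langle H-\mu\cN\rangle+\int P\rho\ge-\frac1{2g}\int(\psi^2-P)^2
+2\eta\cT+\tfrac12\cT'+\langle(\cN-n_*)_+\rangle-a^\theta N,
\label{lower}
\end{equation}
where $n_*\le Ca^{-1.04}$.

In $\Lambda$ we have $\kappa_z^2\le Ca^{-1/25}$. By Eq.~\eqref{harnack}, $\psi$ is
constant up to a factor $1+O(a^\theta)$ on boxes of side at most $s_1$. Set
$2\eta\cT+\frac12\cT'$ aside. What remains of $\cT+\langle W\rangle$ is at least
$\eta\cT+(1-3\eta)(\cT-\cT')+\langle W\rangle$. Divide the cells into boxes of side
$s\simeq a^{3/10}$, and ignore pairs in different boxes. Let $e(n)$ be the
infimum of this form for $n$ particles in one box, with free boundary conditions
and without symmetry.

First let $n\le n_0=\lceil a^{-0.11}\rceil$. Dyson's lemma \cite{LY} states that
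$\int(|\nabla F|^2+\frac12v|F|^2)\ge a\int\Theta|F|^2$ on any region star-shaped
about the origin. Here $\Theta\ge0$ is radial, vanishes within the range $b_0$ of
$v$, and has $\int\Theta r^2dr\le1$. Take
$\Theta=3(b^3-b_0^3)^{-1}1_{b_0<r<b}$. Apply the lemma to each $x_i$ in the
Voronoi cells of the other particles, intersected with the box and with balls of
radius $b$. This bounds the last two terms of the form from below by
$W_b=(1-O(a^\theta))a\sum_i\Theta(d_i)$, where $d_i$ is the distance to the
nearest neighbor.

The ground state of $\eta\cT$ is $F=\text{const}$, and its gap is at least
$c\eta/s^2\asymp a^{-0.55}$. This is much larger than
$W_b\le Can_0/b^3\asymp a^{-0.31}$. Temple's inequality therefore gives
$e(n)\ge(1-O(a^\theta))\langle W_b\rangle_{F=\text{const}}$. In that expectation
the particles are independent and nearly uniform. Boundary effects and third
particles cause relative errors $Cb/s$ and $Cn_0b^3/s^3$. Thus
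\begin{equation}
e(n)\ge(1-O(a^\theta))\frac{g}{2s^3}\,n(n-1).
\end{equation}
Minimizing over $n$, the contribution of the box to the left side of
Eq.~\eqref{lower} is at least
\[
e(n)-n(\sup\psi^2-P)\ge-(1+O(a^\theta))\frac{s^3}{2g}
\big[\sup\psi^2-P+O(g/s^3)\big]^2 .
\]

For $n>n_0$, splitting the particles into groups gives
$e(n)\ge\lfloor n/n_0\rfloor e(n_0)\ge ca^{-0.01}n$. Such a box contributes at
least $n$, because $\psi^2\le L^C$. Summing over the boxes, with
$g/s^3\asymp a^{1/10}$ and $n_*=n_0|\Lambda|/s^3$, proves Eq.~\eqref{lower}.

\section{3D Dirty Bosons: Finite-Temperature Phases}

Let $\Gamma$ be the Gibbs state at a given $\mu$. It minimizes
$\mathcal F=\langle H-\mu\cN\rangle-T\mathcal S$. Write $\bar N=\langle\cN\rangle$
and $\gamma=\gamma_>+\gamma_<$, where $\gamma_>$ contains the eigenvalues above
$N^{2/3}$. Put $\ell=\lceil L^{1+\delta/12}\rceil$, so that $e^{-\ell}=O(a^\infty)$.

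\subsection{Thermal region}

In this subsection $e_1-1\le\mu\le C$. We begin with a crude moment bound. In a
box of side $ca$, $n$ particles have interaction energy at least
$ca^{-2}n(n-1)$. Hence $W-\sum_i\Phi(x_i)\ge-a^{-C}$. By Eqs.~\eqref{fill} and
\eqref{weyl}, the partition function at $\mu+1$ is at most $\exp(a^{-C})$, while
that at $\mu$ is at least $1$. So $\langle e^{\beta\cN}\rangle\le\exp(a^{-C})$, and
\begin{equation}
\langle\cN^2\rangle\le a^{-C}.
\label{moment}
\end{equation}

\subsubsection{Upper bound on the thermal density}

We use Ginibre's path representation \cite{Ginibre}, exploiting $v\ge0$ as in
Ref.~\cite{SU}. Let $G=e^{-\beta(h-\mu)}$. A \emph{chain} is a path of duration
$j\beta$. It consists of $j$ legs, joined at \emph{junctions}, and carries the
Feynman-Kac measure of $G^j$. The kernel $\gamma(x,x')$ is the integral of a weight
$\varpi$ over chains from $x$ to $x'$ with $j\ge1$. This weight is the Boltzmann
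factor of the interactions of the legs with each other and with the closed
loops, averaged over the interacting loop gas. Thus $\varpi\le1$, and deleting
legs can only increase $\varpi$. The two-body density matrix is the analogous
integral over two chains, summed over both pairings of the endpoints.

Let $\Sigma=\{x:\dist(x,\mathcal W)\ge1\}$. Chains whose junctions all lie in
$\Sigma$ have the free weight $K=G\sum_{j\ge0}(1_\Sigma G)^j$. We claim that
\begin{equation}
\|1_XK1_{X'}\|\le4T\,e^{-\min\{\dist(X,X'),\,L^2\}}.
\label{K}
\end{equation}
Conjugating with $e^\varphi$ lowers the real part of a Schr\"odinger operator by
$|\nabla\varphi|^2$. With slope $1/2\tau$ this gives
$\|1_\Sigma e^{-\tau(h-\mu)}1_{\mathcal W}\|\le2e^{-1/4\tau}$ for $\tau\le\beta$.
Duhamel's formula then shows that $\tilde G=e^{-\beta(h+\Phi-\mu)}$ satisfies
$\|1_\Sigma(G-\tilde G)\|\le e^{-T/4}$. For $0\le\varphi\le L^2$ and
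$|\nabla\varphi|\le1$, Eq.~\eqref{fill} yields
\begin{equation}
\|1_\Sigma e^\varphi Ge^{-\varphi}\|\le e^{-\beta}+e^{L^2-T/4}\le1-\beta/2,\qquad
\|e^\varphi Ge^{-\varphi}\|\le2.
\label{contract}
\end{equation}
Summing the series with $\varphi=\min\{\dist(\cdot,X'),L^2\}$ proves Eq.~\eqref{K}.

Now delete the part of a chain before its first junction outside $\Sigma$. This
gives the pointwise inequality $\gamma\le K+K1_{\Sigma^c}\gamma$. On
$\Sigma_\ell=\{x:\dist(x,\mathcal W)\ge\ell\}$ the second term is $O(a^\infty)$ in
trace norm, by Eqs.~\eqref{K} and \eqref{moment}. It follows that
\begin{equation}
\|1_{\Sigma_\ell}\gamma1_{\Sigma_\ell}\|\le5T,\qquad
\int_{\Sigma_\ell}\rho\le t^3N+a^\theta N.
\label{thermalup}
\end{equation}
For the second bound, note that
$1_\Sigma K1_\Sigma=\sum_{j\ge1}(1_\Sigma G1_\Sigma)^j$. The $j$th eigenvalue of
$1_\Sigma G1_\Sigma$ is at most $\min\{1-\beta/2,e^{-\beta(e_j-\mu)}\}$. There are at
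most $R^3a^{-0.63}$ levels with $\bar e_j\le a^{-0.21}$, and each contributes at
most $2T$ to the trace. The others have $e_j-\mu\ge(1-a^\theta)\bar e_j$, and
$\int_0^\infty dj/(e^{\beta\bar e_j}-1)=t^3N$.

\subsubsection{Lower bound on the thermal number}

If $\bar N\le CN$, then
\begin{equation}
\Tr\gamma_<\ge t^3N-a^\theta N.
\label{thermallow}
\end{equation}
As a trial state take the quasi-free state in which the Dirichlet level $e_j^D$
has occupation $1/(e^{\beta\bar e_j}-1)$ for $\bar e_j\le TL^2$, and is empty
otherwise. By Eq.~\eqref{form} and Sobolev's inequality, the occupied orbitals have
$\|f\|_4^4\le L^CT^{3/2}$. A box holds at most $L^Cs_1^3T^{3/2}\cdot TR$ atoms on
average. Therefore
$\langle W\rangle\le\|v\|_1\int\rho^2\le L^Cas_1^3T^4RN\le a^\theta NT$ in this
state. With Eq.~\eqref{weyl} we obtain
\begin{equation}
\mathcal F(\Gamma)\le-T(RT/2)^3\zeta(4)+a^\theta NT.
\end{equation}
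On the other hand, $\mathcal F(\Gamma)$ is at least the ideal-gas functional
\[
\Tr(h-\mu)\gamma-T\Tr[(1+\gamma)\ln(1+\gamma)-\gamma\ln\gamma].
\]
The part $\gamma_>$ has rank at most $CN^{1/3}$ and contributes at least $-L^CN$.
For $\gamma_<$, add and subtract $\tau T\Tr\gamma_<$, where
$a^{1/10}\le\tau\le1$, and minimize. This gives
\begin{equation}
\mathcal F(\Gamma)\ge-T(RT/2)^3\,[\zeta(4)-\zeta(3)\tau+C\tau^2]
-\tau T\Tr\gamma_<-a^\theta NT.
\end{equation}
Comparing both bounds at $\tau=a^{\theta/2}$ proves Eq.~\eqref{thermallow}.

For $t>1$, Eq.~\eqref{thermallow} excludes $\bar N\le N$ at $\mu=e_1-1$. Since
$\bar N$ increases with $\mu$, the actual chemical potential is below $e_1-1$.
Then $\gamma\le\sum_{j\ge1}G^j$ pointwise, so $N_0\le T\le N^{1/3}$. This proves
Theorem 1(iii).

\subsection{Densities and particle numbers}

From now on $t<1$. Let $\mu$ be admissible, and localize $\Gamma$ with a
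transition between $R_0$ and $2R_0$. The product of $\Gamma'$ and the outer state
$\Gamma_2$ is a trial state with no interaction between its factors. Hence
\[
\mathcal F(\Gamma_1)+\mathcal F(\Gamma_2)-C\bar N/R_0^2\le\mathcal F(\Gamma)
\le\mathcal F(\Gamma')+\mathcal F(\Gamma_2).
\]
The unknown free energy of the outer cloud cancels, and Eq.~\eqref{upper} gives
$\mathcal F(\Gamma_1)\le-\int\psi^4/2g+a^\theta(N+\bar N)$.

Below, $\cT$ and $\cT'$ refer to $\Gamma_1$, whose entropy is small. To see this,
impose Neumann conditions on the $Ca^{-0.18}$ boxes of side $s_1$ in $\Lambda$. In
each box the one-particle levels of $\cT$ are at least $c|\mathbf j|^2/s_1^2$, with
$\mathbf j\in\mathbb N_0^3$. The ideal-gas free energy then gives
\[
T\mathcal S(\Gamma_1)-\eta(\cT+\bar N)\le
Ca^{-0.18}\,T\big[\ln(T/\eta)+(s_1^2T/\eta)^{3/2}\big]\le Ca^{-0.94}.
\]
Combining this with Eq.~\eqref{lower}, we find
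\begin{equation}
\eta\cT+\tfrac12\cT'+\langle(\cN-n_*)_+\rangle_{\Gamma_1}\le
\int P\Big(\rho-\frac{\psi^2}g\Big)+\frac1{2g}\int P^2+a^\theta(N+\bar N).
\label{master}
\end{equation}
Take $P=\pm a^{\theta/2}1_X$, with $X\subset\Lambda_0$ a union of cells. The case
$X=\Lambda_0$, together with Eq.~\eqref{thermalup}, shows that $\bar N\le CN$.
Using also $P=0$, we conclude that
\begin{equation}
\Big|\int_X\Big(\rho-\frac{\psi^2}g\Big)\Big|\le a^\theta N,\qquad
\eta\cT+\cT'+\langle(\cN-n_*)_+\rangle_{\Gamma_1}\le a^\theta N.
\label{density}
\end{equation}

Let $\Pi$ project onto the functions $\psi1_B$, where $B$ runs over the boxes of
side $s_1$ in $\Lambda_0$. The Poincar\'e inequality in each box gives
\begin{equation}
\Tr(1_{\Lambda_0}-\Pi)\gamma\le Cs_1^2\cT\le a^\theta N.
\label{local}
\end{equation}
The rank of $\Pi$ is at most $CR^6a^{-3/20}$, so $\Tr\Pi\gamma_<\le a^\theta N$.
Hence $\Tr\gamma_>\ge(m/\nu-a^\theta)N$. Equations \eqref{thermalup} and
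\eqref{density} give $\bar N\le(m/\nu+t^3+a^\theta)N$. In view of
Eq.~\eqref{thermallow}, these inequalities are sharp:
\begin{equation}
\Tr\gamma_>=\big(m/\nu+O(a^\theta)\big)N,\qquad
\Tr\gamma_<=\big(t^3+O(a^\theta)\big)N.
\end{equation}
Thus $\bar N<N$ at $m=m_0/2$, and $\bar N>N$ at $m=2m_0$. The actual chemical
potential is therefore admissible, and
\begin{equation}
N_0+Q=\Tr\gamma_>=\big(1-t^3+O(a^\theta)\big)N.
\label{total}
\end{equation}
This is the first statement of Theorem 1. It remains to decide whether these
atoms share one mode.

\subsection{Bose-glass region}

Suppose that the collar $\{x\notin X:\dist(x,X)<\ell\}$ of a set $X$ lies in
$\Sigma$, and put $X'=\{x:\dist(x,X)\ge\ell\}$. Then
\begin{equation}
\|1_X\gamma1_{X'}\|\le4Te^{-\ell}\langle(\cN+1)^2\rangle=O(a^\infty).
\label{cut}
\end{equation}
The proof cuts a path, in the spirit of the Simon-Lieb inequality \cite{SL}.
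Follow a chain from $x\in X$ to $x'\in X'$. Among its junctions and endpoints, let
$x_2$ be the first in $X'$, and let $x_1$ be the last earlier one in $X$. All
junctions between them lie in the collar. Delete this piece. Then $\varpi$ does
not decrease, and the piece integrates to at most the kernel of
$K'=1_XK1_{X'}$.

Two possibly empty chains remain, from $x$ to $x_1$ and from $x_2$ to $x'$. If
both are nonempty, they give one of the two positive terms of
$\gamma^{(2)}(x,x_2;x_1,x')$. Hence
\[
\gamma(x,x')\le(K'+K'\gamma+\gamma K')(x,x')
+\iint K'(x_1,x_2)\,\gamma^{(2)}(x,x_2;x_1,x')\,dx_1dx_2 .
\]
Test with normalized nonnegative functions of $x$ and $x'$. The last term becomes
the trace of $\gamma^{(2)}$ against an operator of norm at most $\|K'\|$, and
$\Tr\gamma^{(2)}=\langle\cN(\cN-1)\rangle$. Equations \eqref{K} and \eqref{moment}
now prove Eq.~\eqref{cut}.

Divide space into blocks of side $\ell$, and mark those within distance $\ell$ of
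$\mathcal W$. An \emph{island} is a connected component of marked blocks, where
contact at a corner counts. Unmarked blocks lie in $\Sigma_\ell$, so
Eq.~\eqref{cut} applies to every island.

Put $E_-=E(L^{-3-\delta/2})$. Wherever $\mu-V\le E_-+3$, a well must have
$\lambda_z<E_-+C$. By Eq.~\eqref{shift}, a given block is near such a site with
probability at most $\ell^3L^{-3-\delta/2+o(1)}\le L^{-\delta/5}$. These events
have finite range of dependence. The probability that $\Lambda_0$ contains a
connected set of $\lceil L\rceil$ such blocks is therefore at most
$CR^6C^LL^{-cL}\to0$. So w.h.p. all islands in this region have at most $L$
blocks.

If $y\ge L^{3+\delta}$, Eq.~\eqref{mu} gives $\mu\le E_-+3$, and the region is all
of space. By Eq.~\eqref{density}, each island holds at most $L^C/a$ atoms. A
positive operator has norm at most the sum of the norms of its two diagonal
blocks. Applying this to the marked and unmarked sets, with Eqs.~\eqref{thermalup}
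and \eqref{cut}, gives
\begin{equation}
N_0\le5T+L^C/a+O(a^\infty).
\end{equation}
Since $N_0+Q\ge L^{-C}R^3/a$ by Eq.~\eqref{total}, Theorem 1(ii) follows.

\subsection{Superfluid region}

Now let $y\le L^{3-\delta}$ and $E_+=E(L^{-3+\delta/2})$. Define $R_+$ by
$V(R_+)=\mu-E_+-2$. Equations \eqref{mu} and \eqref{shift} show that
$R\le R_+\le CR\ln L$.

We first find a connected set on which $\psi$ is not too small. Use blocks of
side $\ell_+=\lceil L^{1-\delta/12}\rceil$. Call a block \emph{good} if it contains
a site with $\lambda_z<E_+$, and if $r_z^2\le C\ln L$ at all sites in or next to
it. The expected number of sites with $\lambda_z<E_+$ is at least $L^{\delta/4}$.
So, for large $C$, a block is bad with probability at most $L^{-20}$.

Consider a good block in $|x|\le R_+$. Equation \eqref{pos} gives a point in or
next to it where $\psi\ge1$. Moreover $\kappa_z\le(\ln L)^C$ there. Iterating
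Eq.~\eqref{harnack} across the block yields
\begin{equation}
\psi\ge\exp[-\ell_+(\ln L)^C]=a^{o(1)}.
\label{psilow}
\end{equation}

Let $\mathcal B$ be the union of all bad clusters and of the holes they enclose,
where contact at a corner again counts. Counting connected sets as before, a
given block lies in $\mathcal B$ with probability at most $CL^{-20}$, and w.h.p.
all bad clusters meeting $\Lambda_0$ have at most $L$ blocks. The outer boundary
of a finite cluster consists of good blocks and is connected through faces
\cite{Timar}. Any two blocks outside $\mathcal B$ in $|x|\le R_+-L^3$ can thus be
joined by following the segment between them and going around each bad cluster.
Hence they all belong to one face-connected union $S$ of good blocks in
$|x|\le R_+$.

Apply Eq.~\eqref{agmon} to $X=S^c$. Wells with $|z|\ge R_+-2L^3$ have
$\lambda_z<E_++C$, so Eq.~\eqref{wellsum} bounds their contribution. The other
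wells contribute at most
\[
C\sum_{|z|\le CR\ln L}r_z^{14}\big(e^{-2\dist(z,\mathcal B)}+e^{-L^3}\big),
\]
whose mean is at most $R^3L^{-9}$ by the Cauchy-Schwarz inequality. So w.h.p.
\begin{equation}
\int_{S^c}\psi^2\le R^3L^{-3+3\delta/4}=o(mR^3).
\label{outside}
\end{equation}

Next we turn the kinetic energy bound into coherence on $S$, following
Ref.~\cite{LS}. Fix all particles but one, in a sector of $\Gamma_1$ with
$n\le2n_*$. The union $\mathcal O$ of the balls of radius $b$ around the fixed
particles has volume at most $Cn_*b^3\le Ca^{0.16}$. Chain the Sobolev-Poincar\'e
inequality along adjacent cells of $S$, and then use H\"older's inequality:
\begin{equation}
\inf_{F_0\in\mathbb C}\int_S|F-F_0|^2\le R^C\|\nabla F\|_{L^{6/5}(S)}^2
\le R^C\Big(\int_{S\setminus\mathcal O}|\nabla F|^2
+|\mathcal O|^{2/3}\int_S|\nabla F|^2\Big).
\end{equation}
The power of $R$ here is an absolute constant. By Eq.~\eqref{psilow} and
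$\psi^2\le L^C$, inserting the weight $\psi^2$ costs a factor $a^{-o(1)}$. Sectors
with $n>2n_*$ hold at most $2\langle(\cN-n_*)_+\rangle_{\Gamma_1}$ atoms. Let
$\psi_S$ be the normalized restriction of $\psi$ to $S$. Summing over particles
and using Eq.~\eqref{density}, we obtain
\begin{equation}
\int_S\rho-\langle\psi_S,\gamma\psi_S\rangle\le
a^{-o(1)}R^C(\cT'+a^{1/10}\cT)+a^\theta N\le a^\theta N.
\label{bec}
\end{equation}
With Eqs.~\eqref{density} and \eqref{outside} this gives
$N_0\ge(1-o(1))(1-t^3)N$. Equation \eqref{total} completes the proof of
Theorem 1(i).

\subsection{Radii of the three regions}

We now prove Theorem 2. Equations \eqref{tail} and \eqref{mu} give
\[
\mu=-(D/c_*)^2\ln^2y+o(\ln^2L),\qquad
E_\pm=-(1+o(1))(D/c_*)^2(3\mp\delta/2)^2\ln^2L .
\]
Define $R_-$ by $V(R_-)=\mu-E_-$. We may use a smaller $\delta$ in the definition
of $E_\pm$ than in the hypothesis. Since $RD=8\pi l^2/\cL$, both $R_+$ and $R_-$
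then lie within a factor $1\pm\epsilon/2$ of $R_1$.

For part (a), Markov's inequality shows that $\mathcal B$ fills a fraction $o(1)$
of the ball. By Eq.~\eqref{bec} and positivity, $1_S\gamma1_S$ differs from
$(\int_S\rho)|\psi_S\rangle\langle\psi_S|$ by at most $a^\theta N$ in norm. By
Eq.~\eqref{psilow}, the matrix elements of this rank-one operator between cells
of $S$ are at least $a^{-1+o(1)}$. This is much larger than both $a^\theta N$ and
$N^{2/3}$.

For part (b), mark in addition the block that contains $z$. All islands near it
lie beyond $R_-$ and have at most $L$ blocks. The island containing $z$ therefore
has diameter at most $CL\ell\ll L^3$, and Eq.~\eqref{cut} applies to it.

For part (c), note that $c_*\sqrt{V(R_2)}/D=(3+o(1))\ln R$. By Eq.~\eqref{tail},
the sum of $p(C-V(z))$ over $|z|\ge(1+\epsilon/2)R_2$ tends to zero. So w.h.p.
there is no well there, and Eq.~\eqref{thermalup} gives the second statement.
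The shell $(1-\epsilon)R_2\le|z|\le(1-\epsilon/2)R_2$, on the other hand, has more
than $R^3$ sites. Each satisfies $\lambda_z<-V(z)-C\ln^2L$ with probability at
least $R^{-3+\epsilon}$, so w.h.p. one of them does. By Eqs.~\eqref{pos},
\eqref{sup}, and \eqref{density}, the cells around it hold at least $L^{-C}/a$
atoms. By Eq.~\eqref{local}, nearly all of these occupy $Ca^{-3/20}$ modes
$\psi1_B$. One such mode has occupation at least $a^{-0.84}>N^{2/3}$. Adjusting
$\epsilon$ completes the proof.

\subsection{Comparison with the Hartree-Fock results}

Theorem 1 confirms the three phases of Ref.~\cite{KP}, but places their
boundaries differently. At fixed $0<t<1$ the critical disorder strength is
\begin{equation}
\tilde d_c=(\ln N)^{3/5+o(1)}.
\end{equation}
Hence no $N$-independent value can be correct in the dilute limit.

This does not depend on how the condensate is defined. Reference \cite{KP} counts
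only its disorder-averaged part, so one may prefer a mode that is not deformed by
the disorder. In case (i), the constant mode on $|x|\le R_+$ has squared overlap at
least $L^{-C}$ with $\psi_S$, because $\int_S\psi\ge\int_S\psi^2/\sup\psi$. Since
$\gamma(x,x')\ge0$, Eq.~\eqref{bec} shows that it holds at least $L^{-C}N$ atoms.
In case (ii), every mode holds at most $N^{1-\omega}$.

At fixed $\tilde d$, minicondensates appear at a temperature $T_{c2}$ that agrees
with $T_c^0$ up to any power of $1/L$. They merge into one condensate at a lower
temperature $T_{c1}$. For $1/k\le\tilde d\le L^{3/5-\delta}$, Theorem 1 gives
\begin{equation}
\frac{T_{c2}-T_{c1}}{T_c^0}=\tilde d^{\,5}(\ln N)^{-3+o(1)}.
\end{equation}
The Hartree-Fock theory predicts a width quadratic in $\tilde d$ and, for weak
disorder, a direct transition from the superfluid to the thermal phase. We find a
Bose glass in between at every fixed $\tilde d>0$. A triple point can therefore
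survive only at a disorder strength that vanishes in the dilute limit.

Finally, Theorem 2 establishes the coexistence of the three regions. The radii
\eqref{radii} replace the Thomas-Fermi radii of Ref.~\cite{KP}. They are set by the
length $l^2/\cL$, which was identified for the fragmented cloud in
Refs.~\cite{NP,FNP}.

\section{Conclusions}

Starting from the many-body Gibbs state, we have shown that a dilute trapped gas
in delta-correlated disorder has a superfluid, a Bose-glass, and a normal phase.
Their boundaries are $\tilde d^{\,5}=(1-t^3)(\ln N)^{3+o(1)}$ and $t=1$. In the
superfluid phase a coherent core is surrounded by incoherent minicondensates and
a thermal cloud, and both radii are determined including their prefactors.

The results are asymptotic. As their corrections are logarithmic, they do not
give numerical values for a particular experiment. The cloud may grow only like a
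small power of $\cL/a$, and $t$ is bounded away from zero. We have characterized
the phases by coherence and have not computed a superfluid stiffness. The factor
$(\ln N)^{o(1)}$ and the order of the transition remain open.

\end{document}
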